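\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\fw{\mathop{\mathrm{fw}}}
\newcommand\nsfw{\mathop{\mathrm{nsfw}}}
\newcommand\R{{\mathcal R}}
\newcommand\Z{{\mathbb Z}}

\begin{document}

\title{Non-separating face-width five forces a $K_6$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that a graph has a $K_6$-minor whenever it embeds in a non-spherical
surface with non-separating face-width at least $5$. The previous bound, due to
Krakovski and Mohar, was $7$, and no bound below $4$ is possible. The optimal bound
$4$ is established for the torus and the Klein bottle.
\end{abstract}

\section{Introduction}

By a \emph{surface} we mean a closed connected 2-manifold other than the sphere. Cutting
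a surface along closed curves produces \emph{bordered surfaces}, whose boundary
components are called \emph{cuffs}. Homology is taken modulo 2, so a simple closed curve
is null-homologous precisely when it separates the surface.

Let $G$ be a graph embedded in a surface $\Sigma$. Its \emph{face-width} $\fw(G)$ is the
least number of points of $G$ on a non-contractible simple closed curve. Taking the
minimum over non-separating curves only gives the \emph{non-separating face-width}
$\nsfw(G)\ge\fw(G)$.

Let $c_\Sigma$ be the least integer such that every graph in $\Sigma$ of face-width at
least $c_\Sigma$ has a $K_6$-minor. Face-width three does not suffice: it is attained
even by apex graphs \cite{Mo97}, and as noted in \cite{KM}, $c_\Sigma\ge4$ for every
$\Sigma$. Krakovski and Mohar suggested that $c_\Sigma$ is always $4$, and proved the
following.

\begin{theorem}[Krakovski and Mohar \cite{KM}]
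\label{thm:KM}
An embedded graph $G$ has a $K_6$-minor if
{\rm(a)} the surface is the projective plane and $\fw(G)\ge4$, or
{\rm(b)} the surface is arbitrary and $\nsfw(G)\ge7$.
\end{theorem}

We first determine $c_\Sigma$ for the two surfaces of Euler genus two.

\begin{theorem}
\label{thm:flat}
If $G$ is embedded in the torus or the Klein bottle with $\fw(G)\ge4$, then $G$ has a
$K_6$-minor.
\end{theorem}

This is sharp. The $3\times3$ grid on either surface is 4-regular, has face-width 3 and
has nine vertices, whereas a 4-regular graph with a $K_6$-minor needs at least twelve.
Our main result lowers the general bound from 7 to 5.

\begin{theorem}
\label{thm:main}
If $G$ is embedded in an arbitrary surface with $\nsfw(G)\ge5$, then $G$ has a
$K_6$-minor.
\end{theorem}

Thus $c_\Sigma\in\{4,5\}$ for every surface. We have not been able to decide between
these two values when the Euler genus is at least three, so the conjecture $c_\Sigma=4$
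remains open there.

To our knowledge, Theorem \ref{thm:KM}(b) was the best bound valid for all surfaces. On
the torus, the grid theorem of de Graaf and Schrijver \cite{GS} gives $c_\Sigma\le6$.
Other results need additional hypotheses. Fijav\v{z} and Mohar \cite{FM} treat
5-connected projective graphs of face-width three, and \cite{KMN,MN} treat triangulations
of surfaces of small genus.

As in \cite{KM}, we start from a shortest non-separating curve and distinguish whether it
is 2-sided or 1-sided. In place of the linkages used there, we push the curve as far as
possible to one side and apply parity arguments. The proof of Theorem \ref{thm:main} does
not use Theorem \ref{thm:KM}. The proof of Theorem \ref{thm:flat} relies on
Theorem \ref{thm:KM}(a) for the Klein bottle and on Schrijver's polygons
\cite{Sch93,Sch94} for the torus.

All graphs are finite. Loops and parallel edges are allowed, although they affect none of
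the theorems. We often identify a subgraph with its vertex set. Two disjoint sets are
\emph{adjacent} if an edge joins them. A complete minor is \emph{rooted} at a set $Z$ if
each branch set contains exactly one vertex of $Z$, and $K_Z$ is the complete graph on
$Z$. Other terminology follows \cite{MT}.

\section{Walks in the radial graph}

Suppose that the boundary of a closed disk meets $G$ only in at most two vertices. If $G$
has a path in the disk between two such vertices, replace the contents of the disk by one
edge; otherwise delete the contents. This gives a minor of $G$ and lowers neither $\fw$
nor $\nsfw$. Call $G$ \emph{reduced} if no such operation changes it. It is standard
\cite[Section 5.5]{MT} that the faces of a reduced graph with $\fw(G)\ge2$ are disks
bounded by cycles, and that a reduced graph with $\fw(G)\ge3$ is \emph{polyhedral}. This
means that it is simple and 3-connected, and that two faces which meet do so in a single
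vertex or a single edge. The faces at a vertex $v$ then form a disk bounded by a cycle,
the \emph{rim} of $v$.

Let $G$ be polyhedral. The \emph{nodes} of its \emph{radial graph} $\R$ are the vertices
and the faces of $G$, and each face is joined to its vertices. We draw $\R$ in $\Sigma$
in the natural way and reserve the words \emph{vertex} and \emph{face} for $G$. Closed
walks in $\R$ of length less than $2\fw(G)$ are contractible.

A \emph{cocycle} is a set $K\subseteq E(G)$ containing an even number of edges of every
face. It is \emph{nontrivial} if it contains an odd number of edges of some cycle. Adding
an edge cut modulo 2 preserves both properties.

\begin{lemma}
\label{lem:cocycle}
Let $K$ be a nontrivial cocycle, and choose one end of each edge of $K$. Then $\R$ has a
non-separating cycle in which every vertex is a chosen end and every face contains an
edge of $K$.
\end{lemma}

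\begin{proof}
The edges dual to $K$ form a cycle modulo 2. It crosses some cycle of $G$ an odd number
of times, so it is not null-homologous. Push each dual edge onto the path of length two
in $\R$ through the chosen end. The sum of these paths is in the same homology class. It
decomposes into cycles, and one of these is not null-homologous.
\end{proof}

The rest of this section uses the following assumption, which is justified in
Section \ref{sec:reduction}.

\bigskip
\noindent
\textbf{(H1)} $G$ is polyhedral, $\fw(G)=\nsfw(G)=5$, and no closed disk bounded by a
6-cycle of $\R$ contains a cycle of $G$.
\bigskip

In particular, no face is a triangle, and closed walks of length at most 9 in $\R$ are
contractible. A \emph{systole} is a non-separating cycle of length 10 in $\R$. Every
closed walk of length 10 that is not null-homologous is a systole.

\begin{lemma}
\label{lem:ball}
If all vertices of a closed walk in $\R$ are within distance $3$ of one node of $\R$,
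then the walk is contractible.
\end{lemma}

\begin{proof}
Joining its vertices to that node splits it into closed walks of length at most $3+2+3$.
\end{proof}

\begin{lemma}
\label{lem:short}
Let $N$ be a systole, and let $W$ be a walk in $\R$ of length $\ell\le4$ with both ends
on $N$. Then the shorter arc $A$ of $N$ between these ends has length at most $\ell$ and
is homotopic to $W$. If $W$ is a path meeting $N$ only in its ends, then $W\cup A$ bounds
a disk whose interior is disjoint from $N$.
\end{lemma}

\begin{proof}
The closed walk formed by $W$ and $A$ has length at most 9, so it is contractible. Hence
replacing $A$ by $W$ in $N$ gives a non-contractible walk, which has length at least 10.
In the last assertion, the rest of $N$ cannot lie in the disk because $N$ is
non-contractible.
\end{proof}

Write a systole as $N=v_0F_0v_1F_1\dots v_4F_4$, with vertices $v_i$, faces $F_i$ and
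indices modulo 5. By Lemma \ref{lem:short}, the rim of $v_i$ contains no vertex of $N$
other than $v_{i-1}$ and $v_{i+1}$, and these two are not on a common face. Deleting them
from the rim leaves two nonempty paths, and $v_i$ has a neighbor on each.

Suppose now that $N$ is 2-sided, and call its sides \emph{left} and \emph{right}. Denote
the two paths just described by $\lambda_i$ (left) and $\rho_i$ (right), both directed
from $v_{i-1}$ towards $v_{i+1}$. Similarly, $F_i-\{v_i,v_{i+1}\}$ consists of a left
path $a_i$ and a right path $b_i$, one of which may be empty. Note that $a_i$ is a final
segment of $\lambda_i$ and an initial segment of $\lambda_{i+1}$.

A \emph{transversal} of $N$ is a walk in $\R$ that leaves $N$ on the left, returns to $N$
on the right, and avoids $N$ in between.

\begin{lemma}
\label{lem:sides}
Every transversal has length at least $5$, and the ends of a transversal of length $5$
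are antipodal on $N$. Moreover, $\lambda_i\cap\rho_j=\emptyset$ for all $i,j$.
\end{lemma}

\begin{proof}
A transversal and the shorter arc of $N$ between its ends form a closed walk with odd
intersection number with $N$. This walk has length at least 10. A vertex of
$\lambda_i\cap\rho_j$ would give a transversal of length at most 4.
\end{proof}

A \emph{bypass} of an arc $A$ of $N$ is a path $W$ in $\R$ with the same ends and the
same length as $A$, such that $W$ meets $N$ only in its ends, both end edges of $W$ are
on the left, and replacing $A$ by $W$ gives a systole. For length at most 4 the last
condition is automatic, by Lemma \ref{lem:short}.

\begin{lemma}
\label{lem:convex}
Let $A$ be an arc of $N$ no subarc of which has a bypass.
\begin{enumerate}
\item[\rm(a)] If $A=v_iF_iv_{i+1}$, then $a_i\ne\emptyset$.
\item[\rm(b)] If $A=F_iv_{i+1}F_{i+1}$, then $a_i\cap a_{i+1}=\emptyset$.
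\item[\rm(c)] If $A$ has length $3$ and ends $v_i,F_j$, then $\lambda_i\cap a_j=\emptyset$.
\item[\rm(d)] If $A$ has length $4$ and ends $v_i,v_j$, then $\lambda_i\cap\lambda_j=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a_i=\emptyset$, the other face on the edge $v_iv_{i+1}$ gives a bypass. In (b)--(d),
a common vertex lies on a walk with the same ends and length as $A$. By
Lemma \ref{lem:short}, any edges of this walk that lie on $N$ are end edges of $A$.
Removing them leaves a bypass of a subarc.
\end{proof}

\begin{lemma}
\label{lem:leftmost}
Suppose that all systoles are 2-sided, and fix a node $x_0$ of $N$. Repeatedly replace an
arc that does not have $x_0$ in its interior by a bypass, keeping the left side of the
retained arc. Then the process terminates.
\end{lemma}

\begin{proof}
Write $N=x_0x_1\dots x_9$, and let $\theta_i$ be the number of edges of $\R$ at $x_i$ on
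the left of $N$. If the replaced arc has $x_0$ as an end, then $\theta_0$ decreases.
Otherwise it starts at some $x_i$ with $i>0$; then $\theta_i$ decreases and
$\theta_0,\dots,\theta_{i-1}$ are unchanged. So $(\theta_0,\dots,\theta_9)$ decreases
lexicographically.
\end{proof}

\section{Short separating curves}
\label{sec:reduction}

We use two known results on a graph $H$ with distinct vertices $z_1,z_2,z_3,z_4$. A
\emph{cross} consists of a $(z_1,z_3)$-path and a $(z_2,z_4)$-path that are disjoint.

\begin{theorem}[Seymour \cite{Se}, Thomassen \cite{Th}]
\label{thm:web}
If $H$ has no cross, then $H$ is a spanning subgraph of a graph of the following form.
Take a plane graph with outer cycle $z_1z_2z_3z_4$, and for each of its triangles $\Delta$
add a new, possibly empty, clique $X_\Delta$ joined completely to $\Delta$.
\end{theorem}

\begin{lemma}[Fabila-Monroy and Wood {\cite[Lemma 7]{FW}}]
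\label{lem:FW}
If $H$ has a cross and a cycle through $z_1,z_2,z_3,z_4$ in this order, then $H$ has a
$K_4$-minor rooted at these vertices.
\end{lemma}

Recall also that if a clique-sum of graphs has a $K_6$-minor, then so does one of the
summands. A reduction like the next one appears in \cite[Section 2]{KM}, where a cuff is
filled with a single vertex. This may create shortcuts when the cuff has four vertices,
so we use a larger filling.

\begin{lemma}
\label{lem:reduction}
If Theorem \ref{thm:main} is false, then it has a counterexample satisfying {\rm(H1)}.
\end{lemma}

\begin{proof}
Among the counterexamples without isolated vertices, choose $G$ in a surface $\Sigma$ of
least Euler genus, then with fewest edges, and then with most vertices. Then $G$ is
reduced. Deleting an edge lowers $\nsfw$ by at most one, so $\nsfw(G)=5$.

Suppose that $l=\fw(G)\le4$. Let $\gamma$ be a non-contractible simple closed curve
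meeting $G$ in a set $Z$ of $l$ vertices. It separates $\Sigma$ into two bordered
surfaces, neither a disk, which contain subgraphs $G_1$ and $G_2$ with $G_1\cap G_2=Z$.
Choose $\gamma$ so that $G_2$ has as few edges as possible.

Cap each part with a disk. In the disk draw a graph $J$ consisting of two concentric
circles and $l$ radial segments from $Z$ to the inner circle. An arc across the disk
either meets both circles twice, or meets every segment whose foot lies on one of the two
boundary arcs with the same ends. So it can be pushed onto the boundary without gaining
intersections. Hence $\nsfw(G_i\cup J)\ge5$, and $G_i\cup J$ has a $K_6$-minor by the
choice of $\Sigma$. The graph $J\cup K_Z$ has no $K_6$-minor, since it becomes planar
after deleting at most one vertex. Therefore $G_i\cup K_Z$ has a $K_6$-minor for $i=1,2$.
In particular, neither $G_i$ is a forest.

We obtain a contradiction by finding a $K_l$-minor in $G_2$ rooted at $Z$. This is trivial
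for $l\le1$. For $l=2$, use the boundary of a face traversed by $\gamma$. For $l\ge3$,
$G$ is polyhedral. If $l=3$, use a cycle of $G_2$ and three disjoint paths from it to $Z$.

Let $l=4$, and let $z_1,\dots,z_4$ be the vertices of $\gamma$ in order. Opposite faces
of $\gamma$ are disjoint, since otherwise $\gamma$ would split into two closed walks of
length 6 in $\R$, both contractible. Consecutive faces share no edge of $G_2$, since
otherwise we could move $\gamma$ to the other end of that edge. So the four faces give a
cycle of $G_2$ through $z_1,\dots,z_4$ in order. By Lemma \ref{lem:FW} we may assume that
$G_2$ has no cross. By Theorem \ref{thm:web}, $G_2\cup J$ is then contained in a
clique-sum of a planar graph and graphs $G_2[\Delta\cup X_\Delta]\cup K_\Delta$. One of
the latter has a $K_6$-minor. But it is a minor of $G$, because there are three disjoint
paths from a cycle of $G_1$ to $\Delta$, and these avoid $X_\Delta$. This contradiction
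shows that $\fw(G)=5$, and so $G$ is polyhedral.

Finally, suppose that a disk bounded by a 6-cycle of $\R$ contains a cycle of $G$. By
3-connectivity, the contents of the disk have a $K_3$-minor rooted at the three boundary
vertices. Replace the contents by one new vertex joined to these three. This creates no
$K_6$-minor, since a vertex of degree three cannot be a branch set by itself. It does not
lower $\nsfw$, since arcs across the disk can again be pushed onto its boundary. The new
graph has fewer edges, or equally many edges and more vertices, a contradiction.
\end{proof}

\section{The torus and the Klein bottle}

In this section we prove Theorem \ref{thm:flat}. We may assume that $G$ is reduced, and
hence polyhedral.

\subsection{The Klein bottle}

Fix a 2-sided non-separating simple closed curve in general position with respect to $G$.
For a directed edge $uv$, let $\alpha(uv)$ be its signed number of crossings with this
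curve. For a cycle $C$, the value $|\alpha(C)|$ is 1 if $C$ is 1-sided, 2 if $C$
separates the surface into two M\"obius strips, and 0 otherwise.

Let $\mu$ be the maximum of $\sum\alpha(C)$ over families of disjoint directed cycles.
This is an assignment problem in which each vertex is assigned to a neighbor or, with
weight 0, to itself. By Egerv\'ary's duality theorem \cite{Eg}, there are integers
$p_v,q_v$ such that
$$p_u+q_v\ge\alpha(uv),\qquad p_v+q_v\ge0,\qquad \sum_v(p_v+q_v)=\mu,$$
where the inequalities hold for all directed edges $uv$ and all vertices $v$. Let
$Z=\{v:p_v+q_v>0\}$. Every cycle of $G-Z$ has $\alpha\le0$ in both directions, and so has
$\alpha=0$. The edges with odd $\alpha$ form a nontrivial cocycle, and after adding a
suitable cut, all its edges have an end in $Z$. By Lemma \ref{lem:cocycle},
$\mu\ge|Z|\ge4$. There are at most two disjoint 1-sided cycles, so one of the following
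cases occurs.

\smallskip
\textbf{Case 1.} There are disjoint cycles $D_1,D_2$ bounding disjoint M\"obius strips
$M_1,M_2$. Replace the interior of $M_2$ by an empty disk. This embeds a subgraph of $G$
in the projective plane. A non-contractible simple closed curve that enters the new face
must also enter the interior of $M_1$, so it meets each of $D_1,D_2$ twice.

\smallskip
\textbf{Case 2.} There are disjoint cycles $D,C_1,C_2$, where $D$ separates the surface
into two M\"obius strips and $C_1,C_2$ are 1-sided, one in each strip. Contract $C_2$ to
a vertex. This embeds a minor of $G$ in the projective plane. A non-contractible simple
closed curve through the new vertex meets $C_1$, and therefore meets $D$ twice.

\smallskip
In both cases, every other non-contractible simple closed curve comes from a 1-sided
curve in the Klein bottle. So the projective minor has face-width at least 4, and
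Theorem \ref{thm:KM}(a) applies.

\subsection{The torus}

Identify the homotopy classes of closed curves with $\Z^2$.

\begin{theorem}[Schrijver \cite{Sch91,Sch93,Sch94}]
\label{thm:Sch}
For $G$ on the torus there is a convex polygon $P=-P$ with integer vertices such that:
\begin{enumerate}
\item[\rm(a)] The least number of times that a closed curve of class $c$ meets $G$ is
$\max_{z\in P}\det(z,c)$.
\item[\rm(b)] For primitive $z$ and $k\ge1$, $G$ has $k$ disjoint cycles of class $z$ if
and only if $kz\in P$.
\end{enumerate}
Moreover, $G$ has $\lfloor\frac34\fw(G)\rfloor$ disjoint non-contractible cycles.
\end{theorem}

For independent $z,z'\in\Z^2$, let $\Gamma(z,z')$ be the quotient of the square grid on
$\Z^2$ by the lattice generated by $(z_1,z_1')$ and $(z_2,z_2')$. Up to isomorphism, it is
unaffected by changing the basis or the sign of either vector. The next lemma is a twisted
version of the grid construction of de Graaf and Schrijver \cite{GS}.

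\begin{lemma}
\label{lem:grid}
If $z,z'\in P\cap\Z^2$ are independent, then $\Gamma(z,z')$ is a minor of $G$.
\end{lemma}

\begin{proof}
We may assume that $z=(0,n)$ and $z'=(m,j)$ with $m,n>0$. There are families $\mathcal C$
and $\mathcal D$, each consisting of disjoint homotopic cycles, with total classes $z$
and $z'$. Take an embedded minor of $G$ with fewest edges and no isolated vertices that
still has such families. Unused edges could be deleted, and common edges could be
contracted, as could an edge at a vertex used by only one family. So each edge belongs to
exactly one family and each vertex to both.

The family $\mathcal C$ cuts the torus into $n$ cylinders, which we regard as stacked
cyclically above one another. Every edge of $\mathcal D$ joins the two cuffs of its
cylinder, since otherwise we could reroute a cycle of $\mathcal C$ along it and delete an
edge.

Call $v$ a \emph{peak} if both its $\mathcal D$-edges $vx,vy$ go down. These edges bound
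a disk together with an $(x,y)$-segment $\sigma(v)$ of the cuff below. No
$\mathcal D$-edge enters this disk. So all internal vertices of $\sigma(v)$ are peaks, and
the segments for distinct peaks are internally disjoint. Replace $xvy$ by $\sigma(v)$ for
all peaks $v$ simultaneously. The cycles of $\mathcal D$ remain disjoint and keep their
class, while the edges $vx,vy$ become unused. Hence there are no peaks.

Thus $\mathcal D$ consists of $m$ strands that run monotonically through all $n$
cylinders and close up with a shift of $j$. The resulting graph is $\Gamma(z,z')$.
\end{proof}

\begin{lemma}
\label{lem:pairs}
$\Gamma(z,z')$ has a $K_6$-minor for each of the following pairs $z,z'$:
\begin{enumerate}
\item[\rm(a)] $(0,n)$ and $(4,j)$, where $n\in\{3,4\}$ and $n+j$ is even;
\item[\rm(b)] $(4,2)$ and $(2,4)$;
\item[\rm(c)] $(4,2)$ and $(1,4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
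(a) Contract the edges $(x,y)(x,y+1)$ with $x+y$ even. This leaves $n$ copies of $K_2$ in
cyclic order, with consecutive copies completely joined. For $n=3$ this is $K_6$, and for
$n=4$ it contracts to $K_6$.

(b) The value of $x+y$ modulo 6 divides the vertices into six pairs, and consecutive pairs
are completely joined. Contract a perfect matching between pairs $2i$ and $2i+1$ for
$i=0,1,2$.

(c) The map $(x,y)\mapsto x-4y$ identifies the graph with the circulant on $\Z_{14}$ with
differences $\pm1,\pm4$. The branch sets are $\{0,1\}$, $\{2,3\}$, $\{4,5\}$, $\{6,10\}$,
$\{9,13\}$ and $\{7,8,11,12\}$.
\end{proof}

Suppose that $G$ has no $K_6$-minor. Then $P$ contains none of these pairs, in any basis.
By Theorem \ref{thm:Sch}(a), in every basis $P$ has a vertex with $x\ge4$ and a vertex
with $y\ge4$.

First, $P$ does not contain four times a primitive vector. Otherwise we may assume that
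$(0,4)\in P$. Take a vertex $(m,h)$ with $m\ge4$. Either $m=4$, or $P$ meets the line
$x=4$ in a segment of length at least $8(m-4)/m>1$. So $P$ contains an integer point
$(4,j)$, and pair (a) occurs with $n=3$ or $n=4$.

By Theorem \ref{thm:Sch} we may assume that $(0,3)\in P$. Then every integer point
$(4,j)$ of $P$ has $j\equiv2\pmod4$. Let $(m,h)$ be a vertex with $m\ge4$. If $m\ge6$,
then $P$ meets $x=4$ in a segment of length at least 2, which is impossible. If $m=5$,
then $P$ contains all $(4,y)$ with $|y-4h/5|\le3/5$. This range includes a multiple of 4
if $5\mid h$, and an odd integer otherwise, which is again impossible. So $m=4$. After a
shear fixing $(0,3)$, the only point of $P$ with $x\ge4$ is $(4,2)$. The involution
$\tau(x,y)=(-x,y-x)$ fixes $(0,3)$ and negates $(4,2)$, so $\tau P$ has all these
properties too.

Take a vertex $(i,h)$ with $h\ge4$. Then $|i|\le3$. Since $(i,i/2)\in P$, we have
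$(i,4)\in P$. The value $i=0$ has been excluded, and $i=1,2$ give pairs (c) and (b). If
$i<0$, the triangle with corners $(i,4)$ and $\pm(4,2)$ contains $(-2,2)=\tau(2,4)$, so
$\tau P$ contains pair (b). Hence $(3,4)\in P$. The same argument for $\tau P$ gives
$(-3,1)\in P$. Therefore $(3,-1)\in P$, and so $(3,0)\in P$. After exchanging coordinates,
$(3,0)$ and $(3,4)$ form pair (a). This contradiction completes the proof of
Theorem \ref{thm:flat}.

\section{Proof of the main result}

By Lemma \ref{lem:reduction}, it suffices to find a $K_6$-minor in a graph $G$ satisfying
(H1). In the first two subsections all systoles are assumed to be 2-sided, and we
distinguish whether some systole has a transversal of length 5. The third subsection
treats a 1-sided systole.

\subsection{The 2-sided case with a transversal of length five}

By Lemma \ref{lem:sides}, the systole and its transversal consist of three internally
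disjoint paths
$$P_j=v\,E_j\,u_j\,E_j'\,w_j\,F\qquad(j\in\Z_3)$$
from a vertex $v$ to a face $F$. Each $N_{jk}=P_j\cup P_k$ is a systole. All three are
2-sided and their classes sum to zero, so any two of them have odd intersection number.
This means that each path leaves $v$ and enters $F$ on opposite sides of the systole
formed by the other two. These properties persist if a path is replaced by a homotopic
walk of length 5 from $v$ to $F$.

An orientation near $v$ determines a left side of each $P_j$. Let the left side of
$N_{jk}$ be that of $P_j$; then the left side of $P_k$ is the right side of $N_{jk}$.
Whenever a proper subpath of $P_j$ has a bypass, replace it. Such a bypass is homotopic
to the subpath and so automatically avoids the interiors of the other two paths. Thus its
existence does not depend on how those paths have been moved. Applying
Lemma \ref{lem:leftmost} three times, we may assume that no proper subpath of any $P_j$
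has a bypass.

Let $C$ be the rim of $v$. Number the paths so that, going along $C$ from $u_j$ to the
left of $P_j$, we meet $u_{j+1}$ before $u_{j-1}$. Then $P_{j-1}$ leaves $v$ on the right
of $N_{j,j+1}$ and enters $F$ on its left. So, going along $F$ from $w_j$ to the left of
$P_j$, we meet $w_{j-1}$ before $w_{j+1}$. With these directions, define the half-open
arcs
$$A_j=C(u_j,u_{j+1}],\qquad B_j=F(w_j,w_{j-1}].$$
The cycles $C$ and $F$ are disjoint by Lemma \ref{lem:short}. The $A_j$ are pairwise
adjacent, and so are the $B_j$. We shall extend each $B_j$ until it is adjacent to all of
$A_0,A_1,A_2$.

Fix $j$ and use the notation of Section 2 for $N_{j,j+1}$, with $v_0=v$, $v_1=u_j$,
$v_2=w_j$ and $F_2=F$. By Lemma \ref{lem:convex}, $a_0$ and $a_1$ are nonempty and
$\lambda_0\cap\lambda_2=\lambda_1\cap a_2=\emptyset$. Let $y$ be the last vertex of
$\lambda_1$ in $\lambda_0$. Let $Z_j$ be the union of $\lambda_2-a_2$ and the part of
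$\lambda_1$ after $y$. Both of these paths contain $a_1$, so $Z_j$ is connected. By the
above and Lemma \ref{lem:sides}, $Z_j$ is disjoint from $C\cup F$. It is adjacent to
$y\in A_j$, to $u_j\in A_{j-1}$, and to the first vertex of $a_2$, which is in $B_j$.

Let $R_j=b_1$ be the right path of $E_j'$. Lemma \ref{lem:sides} for $N_{j,j-1}$ gives
$R_j\cap C\subseteq A_{j-1}$, and for $N_{j,j+1}$ it gives $R_j\cap F\subseteq B_{j+1}$.
So the path $u_jR_jw_j$ has a subpath from $A_{j-1}$ to $B_{j+1}$ whose interior $Q_j$,
possibly empty, avoids $C\cup F$.

Lemma \ref{lem:sides} for $N_{jk}$ also gives
$Z_j\cap Z_k=R_j\cap R_k=Z_j\cap R_j=\emptyset$ for $j\ne k$. We claim that
$Z_j\cap R_{j+1}=\emptyset$ as well. Suppose that $x$ is a common vertex. As $u_j$ and
$E'_{j+1}$ are antipodal on $N_{j,j+1}$, we have $x\notin\lambda_1$. So there is a path
$w_j\Phi xE'_{j+1}$ in $\R$ on the left of $N_{j,j+1}$. By Lemma \ref{lem:short}, it
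bounds a disk together with $w_jFw_{j+1}E'_{j+1}$. The path $P_{j-1}$ starts outside this
disk and enters $F$ from inside it. Hence it contains $\Phi$ or $x$. Then $\Phi w_j$ is a
chord of $N_{j,j-1}$, or $xE'_{j+1}$ is a chord of $N_{j+1,j-1}$. Either contradicts
Lemma \ref{lem:short}.

It follows that the six sets $A_j$ and $B_j\cup Z_j\cup Q_{j-1}$ $(j\in\Z_3)$ are
disjoint and connected. The latter set is adjacent to $A_j$ and $A_{j-1}$ through $Z_j$,
and to $A_{j-2}$ through the path with interior $Q_{j-1}$. So they form a $K_6$-minor.

\subsection{The 2-sided case without a transversal of length five}

By Lemma \ref{lem:leftmost}, there is a systole $N=v_0F_0\dots v_4F_4$ such that
\begin{itemize}
\item[(L)] every arc of $N$ that has a bypass contains $F_4$ in its interior.
\end{itemize}
This condition is symmetric under reversing $N$. We shall find two cycles $S,T$ and a
connected graph $O$, pairwise disjoint, and split each into two branch sets.

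By (L) and Lemmas \ref{lem:short} and \ref{lem:convex}, the paths $a_i$ are pairwise
disjoint and $a_0,\dots,a_3$ are nonempty. So $S=v_0a_0v_1a_1\dots v_4a_4$ is a cycle. Put
$$X_0=\lambda_1-(a_0\cup a_1),\qquad Y_0=\lambda_3-(a_2\cup a_3).$$
These are nonempty paths, because no face is a triangle. By the same lemmas, $X_0$, $Y_0$
and $S$ are pairwise disjoint. Note that $X_0$ is adjacent to $a_0$ and $a_1$, and that
$Y_0$ is adjacent to $a_2$ and $a_3$.

Let $\rho=\rho_0\cup\dots\cup\rho_4$. Consecutive paths $\rho_i,\rho_{i+1}$ meet: in $b_i$
if it is nonempty, and otherwise on the other face containing the edge $v_iv_{i+1}$.
Consider a closed walk in $\rho$ that uses $\rho_{i_1},\rho_{i_2},\dots$ in turn, and
apply Lemma \ref{lem:short} at each change of path. This shows that, in the surface cut
along $N$, the walk is homotopic to the walk on the right cuff that visits
$v_{i_1},v_{i_2},\dots$ along shorter arcs. Hence $\rho$ contains a non-contractible cycle
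$T$, and
\begin{itemize}
\item[(1)] $T$ is not contained in the union of three consecutive paths $\rho_i$.
\end{itemize}
Since $T$ is simple and homotopic to a power of the cuff, $N$ and $T$ bound a cylinder
$\Omega$ on the right of $N$ (see \cite{Ep}). This cylinder contains the right halves of
the $F_i$ and all other faces on the right of the $v_i$. So it contains $\rho$.

Removing $\Omega$ and the left halves of the $F_i$ leaves a bordered surface with cuffs
$S$ and $T$. It is connected because $N$ is non-separating. Call its faces \emph{outer},
and let $G^\circ$ be the graph induced by its interior vertices. Then
$X_0,Y_0\subseteq G^\circ$. As $N$ has no transversal of length at most 5,
\begin{itemize}
\item[(2)] no outer face meets both $S$ and $T$.
\end{itemize}
For $D\subseteq G^\circ$, let $S(D)$ and $T(D)$ be its sets of neighbors on $S$ and on
$T$. Call $D$ \emph{full} if both are nonempty.

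\begin{lemma}
\label{lem:full}
Let $Z$ be $\emptyset$, $Y_0$, or $\{y\}$ for a vertex $y$ of $G^\circ-(X_0\cup Y_0)$.
Then $G^\circ-Z$ has a full component, and every full component $D$ satisfies the
following.
\begin{enumerate}
\item[\rm(a)] If $Z=\emptyset$, then $X_0\cup Y_0\subseteq D$, and $T(D)$ is not
contained in any $\rho_i\cup\rho_{i+1}$.
\item[\rm(b)] If $Z=Y_0$, then $X_0\subseteq D$ and $|T(D)|\ge2$.
\item[\rm(c)] If $Z=\{y\}$, then $D$ contains $X_0$ or $Y_0$, and $|T(D)|\ge4$.
\end{enumerate}
The same holds with $X_0$ and $Y_0$ exchanged.
\end{lemma}

\begin{proof}
By connectivity and (2), there is an $(S,T)$-path with nonempty interior in $G^\circ$. Any
such path can be completed to a cycle using $\Omega$ and $S$. By (2), the edges between
$G^\circ$ and $T$ therefore form a nontrivial cocycle. Suppose that $G^\circ-Z$ has no
full component. Add the cut around the union of those of its components that are adjacent
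to $T$. Every edge of the resulting cocycle has an end in $Z$, contrary to
Lemmas \ref{lem:cocycle} and \ref{lem:ball}.

Let $D$ be a full component, let $U\in\{S,T\}$, and let $K$ be the set of edges between
$D$ and $U$. By (2), every face disjoint from $Z$ has an even number of edges in $K$. The
faces with an odd number thus all meet $Z$, and there are evenly many of them. Since $Z$
is empty or connected, we can pair them up by dual paths that cross only edges incident
with $Z$. Adding the crossed edges to $K$ modulo 2 gives a cocycle. It is nontrivial, as
shown by a cycle through $D$ and $\Omega$ as above. By Lemma \ref{lem:cocycle}, $\R$ has a
non-separating cycle $\gamma_U$ whose vertices lie in $U(D)\cup Z$ and whose faces all
meet $D\cup Z$.

The assertions on $T(D)$ follow by considering $\gamma_T$. In (a), apply
Lemma \ref{lem:ball} to the node $F_i$. In (c), use that $\gamma_T$ has at least five
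vertices. In (b), if $|T(D)|=1$, then joining the vertices of $\gamma_T$ in $Y_0$ to $v_3$
would split $\gamma_T$ into closed walks of length at most $2+4+2$.

For the other assertions we use $\gamma_S$. Join each vertex $x\in S\cup Y_0$ to a node
$x^*$ of $N$ as follows. If $x=v_i$, let $x^*=x$. If $x\in a_i$, join it directly to
$x^*=F_i$. If $x\in Y_0$, join it through an outer face to $x^*=v_3$. A subpath
$x\Phi x'$ of $\gamma_S$ with $x,x'\in S$ then extends to a walk of length at most 4 from
$x^*$ to $x'^*$. This walk is homotopic to the shorter arc $A$ of $N$ between these
nodes. We claim that
\begin{itemize}
\item[(3)] if $D$ avoids $X_0$, then $A$ avoids $v_1$.
\end{itemize}
All neighbors of $v_1$ in $G^\circ$ lie in $X_0$, so $v_1$ is not an end of $A$. Suppose
that it is in the interior. If $A$ has length 3 or 4, the walk is a bypass, contrary to
(L). So $A=F_0v_1F_1$, and the walk forms with $A$ a 6-cycle that bounds a disk on the
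left of $N$. By (H1) this disk contains no whole face, so $\Phi$ is the only outer face at
$v_1$. But then $\Phi\subseteq S\cup X_0$, and $\Phi$ does not meet $D\cup Z$. This
proves (3).

If $Z=\emptyset$ and $D$ avoids $X_0$, then by (3) $\gamma_S$ is homotopic to a closed
walk in the path $N-v_1$, which is impossible. With the symmetric argument for $Y_0$, this
proves (a).

Let $Z=Y_0$, and suppose that $D$ avoids $X_0$. Consider a subpath $x\Phi x'$ of
$\gamma_S$ with $x\in Y_0$. Extend it to a walk from $v_3$ to $x'^*$, and close this walk
along $N-v_1$. The result has length at most 8 unless $x'^*=F_0$. In that case it has
length 10, and it is null-homologous, since otherwise $F_0v_1F_1v_2F_2v_3$ would have a
bypass. Together with (3), this makes $\gamma_S$ homologous to a closed walk in $N-v_1$,
a contradiction. This proves (b).

Let $Z=\{y\}$, and suppose that $D$ avoids both $X_0$ and $Y_0$. By (3) and its symmetric
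version, each arc $A$ lies in one of the disjoint paths $F_1v_2F_2$ and
$F_3v_4F_4v_0F_0$. So $\gamma_S$ must pass through $y$, and it is homotopic to a closed
walk consisting of a walk of length at most 6 through $y$ and a subpath of one of these
two paths. This closed walk has length at most 8 unless the subpath is all of
$F_3v_4F_4v_0F_0$. In that case it is null-homologous by (L). This contradiction
proves (c).
\end{proof}

Let $O$ be the component of $G^\circ$ containing $X_0\cup Y_0$. We split it by growing one
part step by step, as in the familiar construction of $st$-numberings.

\begin{lemma}
\label{lem:splitO}
$O$ can be partitioned into connected sets $X\supseteq X_0$ and $Y\supseteq Y_0$ with
$|T(X)|\ge2$ and $|T(Y)|\ge2$.
\end{lemma}

\begin{proof}
Consider the partitions of $O$ into connected sets $X\supseteq X_0$ and $Y\supseteq Y_0$
with $|T(Y)|\ge2$. By Lemma \ref{lem:full}(b), we get one by taking for $Y$ the full
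component of $G^\circ-X_0$. Choose such a partition with $X$ maximal, and suppose that
$|T(X)|\le1$.

By Lemma \ref{lem:full}(b), $X$ is not a component of $G^\circ-Y_0$. So $X$ has a neighbor
$y\in Y-Y_0$. Choose $y$ so that the component $Y'$ of $Y-y$ containing $Y_0$ is as large
as possible. No vertex of $Y-Y'-y$ is adjacent to $X$, since it would be a better choice
than $y$. Hence $X\cup Y'$ is a union of components of $G^\circ-y$. The set $O-Y'$ is
connected and properly contains $X$, so $|T(Y')|\le1$ by the maximality of $X$. Thus
$|T(X\cup Y')|\le2$, which contradicts Lemma \ref{lem:full}(c).
\end{proof}

Next we split $T$. For an edge $e$ of $T$, the face on the side of $e$ in $\Omega$
contains one vertex $v_i$ of $N$, or two consecutive vertices $v_i,v_{i+1}$. Put
$\varphi(e)=v_i$ or $\varphi(e)=F_i$, respectively. Draw an arc $\gamma_e$ in $\Omega$
from the midpoint of $e$ through this face to $\varphi(e)$. If $\varphi(e)=F_i$ and
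$b_i=\emptyset$, the arc crosses the edge $v_iv_{i+1}$; it meets $G$ nowhere else except
at its ends. The arcs can be drawn disjoint except for their ends on $N$, so $\varphi$
respects the cyclic orders of $T$ and $N$.

The faces $F_0,F_1,F_2,F_3$ divide $N$ into four closed arcs. We call their preimages
under $\varphi$ the \emph{blocks}. The blocks are intervals of $T$, and they consist of
the edges of $T$ in $\rho_1$, $\rho_2$, $\rho_3$ and $\rho_4\cup\rho_0$, respectively. A
pair of edges $e,e'$ of $T$ is \emph{admissible} if both components of $T-e-e'$ meet both
$T(X)$ and $T(Y)$.

\begin{lemma}
\label{lem:splitT}
Some admissible pair is not contained in a block.
\end{lemma}

\begin{proof}
A minimal subpath of $T$ meeting $T(X)$ and $T(Y)$ contains just one vertex of each, so
admissible pairs exist. Suppose that each admissible pair $e,e'$ lies in a block. Then
some component $p$ of $T-e-e'$ lies in a block $B$ together with $e$ and $e'$. Choose
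$e,e',p,B$ with $p$ as long as possible, and let $q$ be the other component.

Suppose that an end of $q$, say the one at $e'$, can be moved to $p$ while keeping the
pair admissible. By the choice of $p$, the rest of $q$ lies in a block $B'$ together with
the new pair. Then $E(T)=B\cup B'$ and $e\in B\cap B'$. So $B$ and $B'$ are equal or
consecutive, contrary to (1).

Hence each end of $q$ is the only vertex of $T(X)$ in $q$, or the only vertex of $T(Y)$
in $q$. So no internal vertex of $q$ is in $T(X)\cup T(Y)=T(O)$, and all of $T(O)$ lies on
edges of $B$. This contradicts Lemma \ref{lem:full}(a).
\end{proof}

Take $e,e'$ as in Lemma \ref{lem:splitT}, and let $p,q$ be the components of $T-e-e'$.
Each of the two components of $N-\{\varphi(e),\varphi(e')\}$ contains one of
$F_0,\dots,F_3$. In particular, $\{\varphi(e),\varphi(e')\}$ is neither $\{F_0,F_1\}$ nor
$\{F_2,F_3\}$. So there are $i\in\{0,1\}$ and $j\in\{2,3\}$ such that $F_i$ and $F_j$ are
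in different components. Delete from $S$ its edge at $v_1$ in $F_i$ and its edge at $v_3$
in $F_j$. This leaves two paths $r\supseteq a_1\cup a_2$ and $s\supseteq a_0\cup a_3$.
Each is adjacent to $X_0$ and to $Y_0$, and each contains the vertices of one component
of $N-\{F_i,F_j\}$.

The arcs $\gamma_e,\gamma_{e'}$ cut $\Omega$ into two disks, one containing $p$ and the
other containing $q$. Since $\varphi(e),F_i,\varphi(e'),F_j$ alternate on $N$, each disk
has on its boundary a vertex of $N$ from $r$ and one from $s$. Each such vertex has an
edge to $\rho$ within the disk. (If it is $\varphi(e)$ or $\varphi(e')$, use an edge of
the face containing the corresponding arc.) As $\rho$ is connected, this edge extends to a
path in $\rho$ that ends at its first vertex on $T$. The path stays in the disk, because
$\rho$ meets $\gamma_e\cup\gamma_{e'}$ only in the midpoints of $e$ and $e'$.

Add these paths, without their ends on $N$, to $p$ and $q$ respectively. Now $p$ and $q$
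are both adjacent to $r$ and to $s$. So $X,Y,p,q,r,s$ are the branch sets of a
$K_6$-minor.

\subsection{The 1-sided case}

Cut $\Sigma$ along a 1-sided systole $N$. In the cut surface we count the halves of the
$F_i$ as faces. The cuff has length 20 in the radial graph. Let $t_0,\dots,t_9$ be its
vertices in order, so that $t_i$ and $t_{i+5}$ are the same vertex of $G$. A radial walk
from $t_i$ to $t_{i+5}$ in the cut surface becomes a closed walk in $\Sigma$ with odd
intersection number with $N$, so it has length at least 10. Hence a walk from $t_i$ to
$t_{i+4}$ has length at least 8.

For $j\in\Z_5$, put $s_j=t_{2j}$. Let $R_j$ be the half of the rim that surrounds $s_j$,
regarded as a path from $t_{2j-1}$ to $t_{2j+1}$. It contains no other $t_i$. Since no
walk of length at most 6 joins $s_{j-1}$ to $s_{j+1}$,
\begin{itemize}
\item[(4)] no face meets both $R_{j-1}$ and $R_{j+1}$. In particular, these paths are
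disjoint.
\end{itemize}
Let $y_j$ be the last vertex of $R_j$ in $R_{j-1}$. Let $R_j^-$ be the initial segment of
$R_j$ ending at $y_j$, and let $R_j^+$ be the rest. By (4), $t_{2j+1}\in R_j^+$. We claim
that
\begin{itemize}
\item[(5)] no face meets both $R_j^-$ and $R_{j+1}$.
\end{itemize}
If $y_j=t_{2j-1}$, this follows from (4). Otherwise take a walk
$s_{j-1}\Phi y_j\Phi's_j$ and discard its edges on the cuff. By Lemma \ref{lem:short},
what remains cuts off a disk containing $t_{2j-1}$. This disk contains $R_j^-$ and is
disjoint from $R_{j+1}$. A face meeting both paths would therefore contain
$y_j\in R_{j-1}$, contrary to (4). This proves (5).

Put $B_j=R_j^+\cup R_{j+1}^-$. These five sets are connected. They are pairwise disjoint
by (4), (5) and the choice of the $y_j$. They contain no $s_i$, so they are disjoint in
$G$ as well. By (4) and (5),
\begin{itemize}
\item[(6)] no face of the cut surface meets both $B_j$ and $B_{j+2}$.
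\end{itemize}
The edge of $R_j$ after $y_j$ joins $B_{j-1}$ to $B_j$. Also, $s_j$ has a neighbor in
$R_j^+$, since otherwise $y_j$ and $t_{2j+1}$ would lie on a common face, contrary to (4).
In $G$, the vertex $s_j$ is equal to $t_{2j+5}\in B_{j+2}$. So $B_0,\dots,B_4$ are
pairwise adjacent in $G$.

It remains to find a component of $G-U$ adjacent to all five sets, where
$U=\bigcup_jB_j$. We use a parity argument in the style of Sperner's lemma. Let
$\mathcal F$ be the set of faces of the cut surface that contain no $s_j$. All vertices of
the other faces belong to $U$ in $G$. Modulo 2, the boundaries of the faces in
$\mathcal F$ sum to $R_0+\dots+R_4$.

Cut the boundary of each face in $\mathcal F$ that meets $U$ at its vertices in $U$. Each
resulting \emph{piece} is a single edge, or has its interior in a component of $G-U$. Say
that a piece has \emph{type} $j$ if one end is in $B_{j-1}$ and the other is in $B_j$. By
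(6), every face has an even number of pieces of type 0. The path $R_0$ has exactly one
edge between $B_4$ and $B_0$, and the other $R_j$ have none. So the total number of
single-edge pieces of type 0 is odd. Hence some component $X$ of $G-U$ contains the
interiors of an odd number of pieces of type 0.

Let $n_j$ be the number of pieces of type $j$ with interior in $X$. Each edge between $X$
and $B_j$ lies on exactly two faces, both in $\mathcal F$. So the pieces through $X$ have
an even number of ends in $B_j$, and $n_j+n_{j+1}$ is even. Since $n_0$ is odd, every
$n_j$ is odd. Thus $X$ is adjacent to every $B_j$, and $X,B_0,\dots,B_4$ form a
$K_6$-minor. This completes the proof of Theorem \ref{thm:main}.

\end{document}
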